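\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\MCG}{\mathit{MCG}}
\newcommand{\hyp}{\mathbf H}
\newcommand{\R}{\mathbf R}

\title[Hyperbolic extensions and convex cocompactness]
{Hyperbolic surface group extensions and convex cocompactness: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that an extension of a closed hyperbolic surface
group is word hyperbolic if and only if its monodromy has finite kernel
and convex cocompact image. The forward implication, and the converse
for free quotients, are due to Farb and Mosher; the general converse is
due to Hamenst\"adt. We reduce the forward implication to one inequality
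between lengths of curves, and prove the converse by exhibiting a family
of slim paths. The proof uses no combination theorem, no curve complex,
and no stability theorem for Teichm\"uller geodesics.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Convex cocompact groups and surface group extensions}

Let $S$ be a closed oriented surface of genus at least $2$, with
fundamental group $N$, Teichm\"uller space $\T$, and extended mapping
class group $\MCG=\operatorname{Out}(N)$. A subset of $\T$ is
\emph{quasiconvex} if some bounded neighborhood of it contains all
Teichm\"uller segments between its points. By analogy with Kleinian
groups, Farb and Mosher \cite{FM} call a finitely generated subgroup of
$\MCG$ \emph{convex cocompact} if it has a quasiconvex orbit, and
\emph{Schottky} if it is also free. (They give an equivalent description
by limit sets, which we neither use nor reprove.)

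Throughout the paper, $G$ is a finitely generated group and
\[
1\to N\to\Gamma\to G\to 1
\]
is an extension. The group $G$ acts on $\T$ through the monodromy
$G\to\MCG$. We prove the following two theorems.

\begin{theorem}[Hyperbolic implies convex cocompact]\label{thm:A}
If $\Gamma$ is word hyperbolic, then the monodromy has finite kernel and
every orbit of $G$ in $\T$ is quasiconvex.
\end{theorem}

\begin{theorem}[Convex cocompact implies hyperbolic]\label{thm:B}
If the monodromy has finite kernel and some orbit of $G$ in $\T$ is
quasiconvex, then $\Gamma$ is word hyperbolic.
\end{theorem}

In particular, for a free subgroup $F<\MCG$ of finite rank, hyperbolicity
of $N\rtimes F$ is equivalent to $F$ being Schottky. This statement and
Theorem~\ref{thm:A} are the main results of \cite{FM}, where they are
Theorems 1.3 and 1.2.

\subsection{Earlier proofs}

Farb and Mosher prove Theorem~\ref{thm:A} in three stages. They show that
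hyperbolicity forces flaring. They apply the Bestvina--Feighn combination
theorem \cite{BF} to the plane bundles over geodesics of $G$. Then they
quote the main theorem of Mosher's paper \cite{Mos03}, found independently
by Bowditch \cite{Bow13}, which produces a Teichm\"uller geodesic from each
such bundle. Their converse for free groups also rests on \cite{BF}.
Hamenst\"adt \cite{Ham} proved Theorem~\ref{thm:B} for all $G$, using a
characterization of convex cocompactness by the curve complex that is due
to her and to Kent and Leininger \cite{KL}. Mj and Sardar \cite{MjS} later
derived it from a combination theorem for metric bundles.

We use none of these theorems, but we borrow several ideas. Sections
defined by ideal triangles come from Mosher \cite{Mos96}. Taking limits of
short curves, and excluding crowns to show that the limits fill, are steps
in \cite{Mos03}, where the crown argument is credited to Thurston; compare
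\cite{Bow13}. Flaring comes from \cite{BF}, and it is deduced from flaring
of conjugacy classes in \cite{DT}. Families of fiberwise geodesics are
Mitra's ladders \cite{Mit}. The plan of guessing geodesics from the narrow
places of ladders appears in \cite{Ham,MjS}. The two shortcuts we offer
are described next.

\subsection{Sketches of the proofs}

Write $o_g$ for the points of an orbit in $\T$, and $\ell_g$ for hyperbolic
length at $o_g$. For Theorem~\ref{thm:A} we show that if $g$ lies on a
geodesic of $G$ from $g_-$ to $g_+$, then every simple closed curve $c$
satisfies
\begin{equation}\label{eq:main}
\ell_g(c)\lesssim e^{-d_\T(o_g,o_{g_-})}\,\ell_{g_-}(c)
               +e^{-d_\T(o_g,o_{g_+})}\,\ell_{g_+}(c).
\end{equation}
Up to a constant, the right side is at most the flat length of $c$ at one
particular point of the segment $[o_{g_-},o_{g_+}]$. Kerckhoff's formula
then puts $o_g$ near that point. No flaring is needed, and no
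Teichm\"uller geodesic has to be constructed.

For Theorem~\ref{thm:B} we model $\Gamma$ by a bundle of hyperbolic planes
over $G$. We join two points by a continuous, ordered family of sections.
Along it we slide an interval whose length, minimized over all fibers, is
held equal to a constant. The place where the minimum occurs traces out a
coarse path. Triangles of these paths are slim because geodesic triangles
in $G$ have centers. This replaces the combination theorem.

\section{Background}

\subsection{Coarse geometry}

We call a quantity \emph{bounded}, or two points \emph{near}, when the
bound depends only on the extension and on choices declared fixed. We
write $f\lesssim f'$ if $f/f'$ is bounded, and $f\asymp f'$ if also
$f'\lesssim f$. We use freely the stability of quasigeodesics in hyperbolic
spaces \cite{BH}. It implies that quasi-isometries between such spaces
coarsely preserve geodesics, the order of points on them, and nearest
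point projections.

The only criterion for hyperbolicity that we need is the following
elementary one of Masur--Schleimer \cite{MSch} and Bowditch
\cite[Proposition 3.1]{Bow14}. It is stated there for connected subgraphs
of a graph, and our version follows by thickening.

\begin{theorem}[Guessing geodesics]\label{thm:guess}
Let $Z$ be quasi-isometric to a connected graph. Suppose there are a
constant $C$ and sets $P(x,y)=P(y,x)\subset Z$ containing $x,y$, such that:
\begin{enumerate}
\item any two points of $P(x,y)$ are joined within it by steps of length
at most $C$;
\item the diameter of $P(x,y)$ is bounded in terms of $d(x,y)$;
\item $P(x,y)$ lies in the $C$-neighborhood of $P(x,z)\cup P(z,y)$.
\end{enumerate}
Then the graph is hyperbolic.
\end{theorem}

\subsection{Lengths of curves}

Fix $o\in\T$, put $o_g=g\cdot o$, and fix a finite filling set $\A$ of simple
closed curves. For $\tau\in\T$, let $\ell_\tau$ be hyperbolic length and
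$E_\tau$ the square root of extremal length. Kerckhoff's formula
\cite{Ker} is
\begin{equation}\label{eq:ker}
e^{d_\T(\tau,\tau')}=\sup_{c\ \mathrm{simple}}E_{\tau'}(c)/E_\tau(c).
\end{equation}

A unit speed Teichm\"uller segment $(\tau_t)_{0\le t\le T}$ comes from a
quadratic differential of area one, with measured foliations
$\varphi,\psi$. For a closed curve $c$ set
\[
|c|_t=e^t\,i(c,\varphi)+e^{-t}\,i(c,\psi).
\]
Each summand is at most the flat length of $c$ at time $t$. Hence
\begin{equation}\label{eq:flat}
|c|_t\le 2E_{\tau_t}(c)\quad\text{for simple }c.
\end{equation}
Expanding the middle term gives
\begin{equation}\label{eq:conv}
|c|_t\ \le\ e^{-t}|c|_0+e^{t-T}|c|_T\ \le\ 2|c|_t .
\end{equation}

We also use the following standard comparisons. They hold whenever $\tau$
and $\tau_t$ lie in a fixed bounded neighborhood of the orbit. For simple
closed curves $a,c$,
\begin{equation}\label{eq:comp1}
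E_\tau(c)\asymp\ell_\tau(c),\qquad
i(a,c)\lesssim\ell_g(a)\ell_g(c),\qquad
\ell_g(c)\asymp\sum_{b\in g\A}i(b,c).
\end{equation}
For arbitrary closed curves $c$,
\begin{equation}\label{eq:comp2}
\ell_{\tau_t}(c)\asymp|c|_t,\qquad
\ell_\tau(c)\asymp\ell_g(c)\ \text{ if $\tau$ is near $o_g$.}
\end{equation}
Each follows from equivariance, continuity and compactness. The compact
spaces involved are the projective measured laminations, the projective
geodesic currents, and the area one quadratic differentials over a compact
subset of $\T$; see \cite{Bon,HM,Ker}.

\subsection{The plane bundle and its sections}

Fix a word metric $d_G$ on $G$. The point $o$ gives an action of $N$ on
$\hyp^2$. Let
\[
X=(\Gamma\times\hyp^2)/\bigl((\gamma c,u)\sim(\gamma,cu),\ c\in N\bigr).
\]
This is a disjoint union of hyperbolic planes $(H_g,d_g)$, $g\in G$, which
$\Gamma$ permutes isometrically. The marked surface $H_g/N$ is $o_g$. We
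identify every $\partial H_g$ equivariantly with the circle
$S^1=\partial N$.

For each generator $s$ choose an $N$-equivariant bilipschitz homeomorphism
$H_1\to H_s$. Translating by $\Gamma$ gives uniformly bilipschitz maps
$f_{gh}\colon H_g\to H_h$ for adjacent $g,h$, each inducing the identity on
$S^1$. Let $d_X$ be the path metric obtained by joining each $u\in H_g$ to
$f_{gh}(u)$ by an edge of length one. The projection $X\to G$ is
$1$-Lipschitz, and a bounded set meets finitely many planes, each in a
$d_g$-bounded set. The action of $\Gamma$ is proper and cobounded, so $X$
is quasi-isometric to $\Gamma$.

For distinct $p,q,r\in S^1$, let $\sigma_{pqr}(g)\in H_g$ be the foot of the
perpendicular from $r$ to the line $(p,q)$. We call $\sigma_{pqr}$ a
\emph{triple section}. It depends continuously and $N$-equivariantly on the
triple, and permuting $p,q,r$ moves it a bounded distance. Since $f_{gh}$
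coarsely preserves projections, $f_{gh}\sigma_{pqr}(g)$ is near
$\sigma_{pqr}(h)$ in $H_h$. Thus triple sections are uniformly Lipschitz,
and they lift geodesics of $G$ to uniform quasigeodesics of $X$.

\section{From hyperbolicity to convex cocompactness}

In this section $\Gamma$ is hyperbolic and the base point $o$ is arbitrary.

\subsection{Collapsing lines}

\begin{lemma}\label{lem:hyp}
\begin{enumerate}
\item For $1\ne c\in N$ and $R>0$, the set $\{u: d_X(u,cu)\le R\}$ meets only
finitely many planes. In particular, $\ell_g(c)\le R$ for only finitely
many $g$.
\item If two triple sections are within $R$ at both ends of a geodesic
segment of $G$, their distance along it is bounded in terms of $R$.
\item If two triple sections stay a finite distance apart along a
bi-infinite geodesic of $G$, that distance is uniformly bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\gamma\in\Gamma$ for which $\gamma^{-1}c\gamma$ lies in a given finite
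set form finitely many cosets of the centralizer of $c$. In a hyperbolic
group this centralizer contains $\langle c\rangle\subset N$ with finite
index. So these $\gamma$ have finite image in $G$, which gives (1).

Parts (2) and (3) follow from thinness of quasigeodesic quadrilaterals.
The two sections travel synchronously because nearby points of $X$ lie
over nearby points of $G$.
\end{proof}

Two sections are \emph{asymptotic} along a geodesic ray of $G$ if they stay
a finite distance apart over it. By (1), a triple section $\sigma$ is never
asymptotic to $c\sigma$ for $1\neq c\in N$. A line $(p,q)$ \emph{collapses}
along the ray if $\sigma_{pqr}$ and $\sigma_{pqr'}$ are asymptotic whenever
$r,r'$ lie on the same side of $(p,q)$. A leaf of a lamination collapses if
all its lifts do.

\begin{lemma}[Collapsing laminations fill]\label{lem:fill}
If all leaves of a nonempty geodesic lamination collapse along a ray, then
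its complementary regions are ideal polygons.
\end{lemma}

\begin{proof}
There is no closed leaf. Indeed, if the axis $(p,q)$ of $c$ collapsed, then
$\sigma_{pqr}$ would be asymptotic to $\sigma_{p,q,cr}=c\sigma_{pqr}$.

So a region that is not an ideal polygon contains a crown
\cite[Chapter 4]{CB}. This lifts to a chain of leaves $(p_j,p_{j+1})$,
$j\in\mathbf Z$, bounding one region, with $cp_j=p_{j+k}$ for some $k\ge1$
and $1\ne c\in N$. Let $\sigma_j$ be the section of
$(p_{j-1},p_j,p_{j+1})$. The points $p_{j-1}$ and $p_{j+2}$ lie on the same
side of $(p_j,p_{j+1})$, so $\sigma_j$ is asymptotic to $\sigma_{j+1}$. Hence
$\sigma_0$ is asymptotic to $\sigma_k=c\sigma_0$, which is impossible.
\end{proof}

\begin{proposition}[Short curves at the ends fill in the middle]
\label{prop:fill}
There is $n_0$ with the following property. Let $g$ lie on a geodesic from
$g_-$ to $g_+$, with $d_G(g,g_\pm)\ge n_0$. Then for $a\in g_-\A$,
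$b\in g_+\A$ and every simple closed curve $c$,
\[
\ell_g(c)\lesssim\frac{i(a,c)}{\ell_g(a)}+\frac{i(b,c)}{\ell_g(b)} .
\]
\end{proposition}

\begin{proof}
Suppose not. Translating $g$ to $1$, we get examples
$g_\pm^k,a_k,b_k,c_k$ with $d_G(1,g^k_\pm)\to\infty$ in which the ratio of
the right side to the left tends to $0$. Pass to a subsequence so that the
geodesics converge to a bi-infinite geodesic through $1$, and so that
$a_k,b_k,c_k$, scaled to have $\ell_1$-length one, converge to measured
laminations $\mu,\nu,\lambda$. Then $i(\mu,\lambda)=i(\nu,\lambda)=0$.

We claim that each leaf $(p,q)$ of $\nu$ collapses along the forward ray.
It is a limit of lifts $(p_k,q_k)$ of $b_k$. Fix $r,r'$ on the same side of
$(p,q)$. For large $k$ they are on the same side of $(p_k,q_k)$, and their
feet on this line in $H_1$ are at a distance bounded independently of $k$.
On the other hand $\ell_1(b_k)\to\infty$, by Lemma~\ref{lem:hyp}(1) applied
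to the curves of $\A$. So for large $k$ the point $r'$ lies between $r$ and
$e_kr$, where $e_k$ is one of the two generators of the stabilizer of
$(p_k,q_k)$ in $N$.

This last statement concerns only the circle. It therefore shows that in
the plane over $g^k_+$ the two feet are within $\ell_{g^k_+}(b_k)$, which is
bounded. By Lemma~\ref{lem:hyp}(2), the distance between
$\sigma_{p_kq_kr}$ and $\sigma_{p_kq_kr'}$ is bounded independently of $k$
all the way from $1$ to $g_+^k$. Letting $k\to\infty$ over each vertex of
the ray proves the claim. In the same way the leaves of $\mu$ collapse
along the backward ray.

Let $\lambda_0$ be a minimal component of the support of $\lambda$. It does
not cross $\nu$, so it is either contained in the support of $\nu$ or
disjoint from it. In the second case, by Lemma~\ref{lem:fill}, it would be
a compact subset of an open ideal polygon, and such a set contains no
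complete geodesic. So $\lambda_0$ lies in the support of $\nu$, and likewise
in that of $\mu$.

A leaf $(p,q)$ of $\lambda_0$ thus collapses in both directions. By
Lemma~\ref{lem:hyp}(3), the points $\sigma_{pqr}(1)$, for $r$ on one side of
$(p,q)$, form a bounded subset of $X$. But they fill an entire line of
$H_1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

If $g$ is in the kernel of the monodromy then $\ell_g=\ell_1$. So the
kernel is finite by Lemma~\ref{lem:hyp}(1).

Let $g$ lie on a geodesic from $g_-$ to $g_+$, and put
$s_\pm=d_\T(o_g,o_{g_\pm})$. We first prove \eqref{eq:main}. It follows from
\eqref{eq:comp2} if $g$ is within $n_0$ of an end. Otherwise,
\eqref{eq:ker} and \eqref{eq:comp1} give
\[
e^{s_-}\asymp\sup_c\frac{\ell_{g_-}(c)}{\ell_g(c)}
\asymp\sup_c\sum_{a\in g_-\A}\frac{i(a,c)}{\ell_g(c)}
\lesssim\max_{a\in g_-\A}\ell_g(a).
\]
For the maximizing curve $a$ we therefore have
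$i(a,c)/\ell_g(a)\lesssim e^{-s_-}\ell_{g_-}(c)$. Choosing $b\in g_+\A$ in
the same way, Proposition~\ref{prop:fill} yields \eqref{eq:main}.

Now let $(\tau_t)_{0\le t\le T}$ be the segment from $o_{g_-}$ to $o_{g_+}$,
and take $t=\min\{s_-,T\}$. Then $s_-\ge t$, and $s_+\ge T-t$ by the
triangle inequality. The ends of the segment are orbit points, so
\eqref{eq:comp2} applies to them. Together with \eqref{eq:main},
\eqref{eq:conv} and \eqref{eq:flat} it gives, for every simple $c$,
\[
E_{o_g}(c)\asymp\ell_g(c)\lesssim e^{-t}|c|_0+e^{t-T}|c|_T
\le2|c|_t\le4E_{\tau_t}(c).
\]
By \eqref{eq:ker}, $\tau_t$ is near $o_g$. As $g$ runs from $g_-$ to $g_+$,
the parameter $t$ moves from $0$ to $T$ in bounded steps. So the whole
segment is near the orbit. \qed

\section{From convex cocompactness to hyperbolicity}

Now assume that the monodromy has finite kernel and that the orbit of $o$
is quasiconvex. The action on $\T$ is proper, so the \v Svarc--Milnor
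argument shows that $g\mapsto o_g$ is a quasi-isometric embedding.

\subsection{Flaring of curves}

\begin{lemma}\label{lem:curves}
The group $G$ is hyperbolic. There is $n\ge1$ such that, whenever $g$ is
the midpoint of a geodesic of length $2n$ with ends $g_\pm$, the inequality
\begin{equation}\label{eq:eight}
F(g_-)+F(g_+)\ge8F(g)
\end{equation}
holds for all the functions $F(h)=\ell_h(c)$, $1\ne c\in N$, and
$F(h)=2^{d_G(h,h_0)}$, $h_0\in G$.
\end{lemma}

\begin{proof}
A segment $(\tau_t)_{0\le t\le T}$ between orbit points stays near the
orbit. So \eqref{eq:conv} and \eqref{eq:comp2} give
\begin{equation}\label{eq:sharp}
\ell_{\tau_t}(c)\lesssim e^{-t}\ell_{\tau_0}(c)+e^{t-T}\ell_{\tau_T}(c).
\end{equation}
For simple $c$ we may replace $\ell$ by $E$. Dividing by $E_u(c)$ and using
\eqref{eq:ker}, we find a constant $C$ such that for all $u\in\T$,
\begin{equation}\label{eq:busemann}
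d_\T(\tau_t,u)\le
\max\{d_\T(\tau_0,u)-t,\ d_\T(\tau_T,u)-(T-t)\}+C .
\end{equation}

Let $u$ be a third orbit point, and say the first term is the larger. Let
$\tau'$ be the point of $[\tau_0,u]$ at distance
$t'=\min\{t,d_\T(\tau_0,u)\}$ from $\tau_0$, so that $t-t'\le C$. Apply
\eqref{eq:busemann} to the point $\tau'$ of $[\tau_0,u]$, with $\tau_t$ in
place of $u$. Both terms of the maximum are at most $C$, so
$d_\T(\tau',\tau_t)\le2C$. Thus triangles with vertices in the orbit are
uniformly slim. Theorem~\ref{thm:guess}, applied to the sets of $h\in G$
with $o_h$ near a given segment, shows that $G$ is hyperbolic.

Segments between orbit points are shadowed by uniform quasigeodesics of
$G$. By stability in $G$, the point $o_g$ is near a point $\tau_t$ of
$[o_{g_-},o_{g_+}]$. Both $t$ and $T-t$ tend to infinity uniformly with
$n$. So for large $n$, \eqref{eq:sharp} gives \eqref{eq:eight} for lengths.
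For the other functions, hyperbolicity shows that one of $d_G(g_\pm,h_0)$
is at least $d_G(g,h_0)+n$ minus a constant.
\end{proof}

Fix this $n$, and let $B(g)\subset G$ be the ball of radius $n$ about $g$.

\subsection{Flaring of sections}

We first enlarge the planes, so that the ends of our paths will need no
separate treatment. For each $x\in X$, lying over $g_x\in G$, choose a triple
section $\sigma_x$ through $x$. Let $Y_g$ be $H_g$ with a ray attached at
$\sigma_x(g)$ for every $x$; we call this ray the \emph{whisker} of $x$. Each
$Y_g$ is a $\mathrm{CAT}(-1)$ space, with metric again written $d_g$. Extend
$f_{gh}$ by sending each open whisker of $Y_g$ to the corresponding one of
$Y_h$, multiplying heights on the whisker of $x$ by
$2^{d_G(h,g_x)-d_G(g,g_x)}$. The maps $f_{gh}\colon Y_g\to Y_h$ are uniform
quasi-isometries.

A \emph{$K$-section} is a choice of points $\alpha(g)\in Y_g$ with
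$d_h(f_{gh}\alpha(g),\alpha(h))\le K$ for adjacent $g,h$. Collapsing whiskers
to their bases turns it into a Lipschitz map $\bar\alpha\colon G\to X$. The
\emph{standard} sections are the triple sections and the sections at height
$t\,2^{d_G(g,g_x)}$ on the whisker of $x$, for $t>0$. Every point of $Y_g$
lies on a standard section.

The following operations, carried out in all fibers at once, take
$K$-sections to $K'$-sections with $K'$ depending only on $K$:
\begin{itemize}
\item nearest point projection to a geodesic each of whose ends is a
$K$-section or the far end of a whisker;
\item taking the first or the last point of a family of $K$-sections lying
on such a geodesic.
\end{itemize}
This holds because the $f_{gh}$ coarsely preserve projections and order.
Every section used below arises from standard ones in at most three such
steps. We fix one $K$ that serves for all of them, and from now on
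``section'' means $K$-section.

Fix also a universal constant $D$ with the following property. If $\omega$
is the projection of a point $v$ to a geodesic $\Lambda$ in a
$\mathrm{CAT}(-1)$ space, then $[u,\omega]\cup[\omega,v]$ lies within $D$ of
$[u,v]$ for every $u\in\Lambda$.

The \emph{width} of two sections is the function
$m_{\alpha\beta}(g)=d_g(\alpha(g),\beta(g))$. Every width $m$ satisfies
\begin{equation}\label{eq:lip}
m(h)\lesssim m(g)+1\quad\text{for adjacent }g,h.
\end{equation}
Hence there is a constant $C_1$ such that:
\begin{itemize}
\item[$(*)$] if $m_{\alpha\alpha'}(g)\le D$ and $m_{\beta\beta'}(g)\le D$,
then $|m_{\alpha\beta}-m_{\alpha'\beta'}|\le C_1$ on $B(g)$.
\end{itemize}

\begin{lemma}[Widths flare]\label{lem:flare}
There is $A_0\ge1$ such that, for $g,g_\pm$ as in Lemma~\ref{lem:curves},
every width with $m(g)\ge A_0$ satisfies
$\max\{m(g_-),m(g_+)\}\ge3m(g)$.
\end{lemma}

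\begin{proof}
It suffices to prove \eqref{eq:eight} for $m$ up to a bounded additive
error. By $(*)$ we may assume that the two sections are standard. Then $m$
is a sum of nonnegative multiples of functions $2^{d_G(\cdot,g_x)}$ and at
most one width of two triple sections $\sigma,\sigma'$. The former satisfy
\eqref{eq:eight}.

For the latter, we use the closing lemma: by transitivity of the geodesic
flow, any geodesic segment on $H_g/N$ can be extended by a path of bounded
length to a loop that follows a closed geodesic. So there is $1\neq c\in N$
whose axis in $H_g$ passes near $\sigma(g)$, with $c\sigma(g)$ near
$\sigma'(g)$. The maps $f_{gh}$ are $N$-equivariant quasi-isometries, so the
same holds, with a larger bound, in $H_h$ for all $h\in B(g)$. Thus
$m_{\sigma\sigma'}(h)-\ell_h(c)$ is bounded on $B(g)$, and
Lemma~\ref{lem:curves} applies.
\end{proof}

Call a width $m$ \emph{balanced at $g$} if $m(g)>2A_0$ and $m>m(g)/2$ on
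$B(g)$. This is an open condition on finitely many values of $m$.

\begin{lemma}\label{lem:growth}
Let $m$ be a width.
\begin{enumerate}
\item If $m\le R$ at both ends of a geodesic, then $m$ is bounded along it
in terms of $R$.
\item If $m$ is balanced at $g$ and $m(h)\le R$, then $d_G(g,h)$ is bounded
in terms of $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), Lemma~\ref{lem:flare} shows that the maximum of $m$ on the geodesic
is less than $A_0$ or is attained within $n$ of an end. Now use
\eqref{eq:lip}.

For (2), let $m_j$ be the value at distance $jn$ from $g$ along a geodesic
to $h$. We have $m_1>A_0$ and $m_0<3m_1$. So Lemma~\ref{lem:flare} gives
$m_2\ge3m_1$, and inductively $m_{j+1}\ge3m_j$. By \eqref{eq:lip}, the last
$m_j$ is bounded in terms of $R$.
\end{proof}

Fix $A>2A_0+3C_1$. Call a width \emph{tight at $g$} if it is at least $A$
everywhere and equals $A$ at $g$. By the choice of $A$, any width that
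differs from such a width by at most $C_1$ on $B(g)$ is balanced at $g$.

\begin{lemma}[First time]\label{lem:first}
Let $(m_s)_{s\ge0}$ be widths, continuous in $s$ at each point of $G$.
Suppose that $\inf m_0\le A$ and that $\inf m_s\ge A$ for some $s$. Then
there is a least such $s$, and for it $m_s$ is tight at some point.
\end{lemma}

\begin{proof}
The set of such $s$ is closed, so it has a least element $s$. Choose $g$
with $m_s(g)<2\inf m_s$. Then $m_{s'}$ is balanced at $g$ for all $s'$ close
to $s$. By Lemma~\ref{lem:growth}(2), these widths all exceed $A+1$ outside
one finite set $Q\subset G$. Hence $\min_Q m_{s'}\le A$ for $s'$ slightly less
than $s$, or for $s'=0$ if $s=0$. By continuity, $\min_Q m_s\le A$.
\end{proof}

\subsection{Guessing the geodesics}

Put $P(x,x)=\{x\}$. For distinct $x,y\in X$, let
$\Lambda_{xy}(g)\subset Y_g$ be the oriented line that comes down the whisker
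of $x$, follows $[\sigma_x(g),\sigma_y(g)]$, and goes up the whisker of $y$.
We sweep it out by sections $\sigma_s$, $s\in\R$, as follows.
\begin{itemize}
\item For $s\le0$, take height $|s|\,2^{d_G(g,g_x)}$ on the whisker of $x$.
\item For $s\ge1$, take height $(s-1)\,2^{d_G(g,g_y)}$ on the whisker of $y$.
\item For $0\le s\le1$, choose a path of triples $\theta_u$, $0\le u\le1$,
whose sections run from $\sigma_x$ to $\sigma_y$. (One exists because
$\sigma_{pqr}=\sigma_{qpr}$, so both triples can be taken positively
ordered.) Let $\sigma_s(g)$ be the last of the projections to
$\Lambda_{xy}(g)$ of the points $\sigma_{\theta_u}(g)$, $u\le s$.
\end{itemize}
For each $g$, the map $s\mapsto\sigma_s(g)$ is continuous, nondecreasing and
onto $\Lambda_{xy}(g)$.

For $t\in\R$, let $r(t)$ be the least $r\ge0$ such that the width of
$\sigma_{t-r}$ and $\sigma_{t+r}$ is at least $A$ everywhere. Large $r$
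qualify because of the whiskers. Set $J_t=[t-r(t),t+r(t)]$, and let $M_t$ be
the width of the sections at its two ends. By Lemma~\ref{lem:first}, $M_t$ is
tight at some point $g(t)$. Define
\[
w(t)=\bar\sigma_t(g(t)),\qquad P(x,y)=\{w(t):t\in\R\}.
\]
We make these choices once for each unordered pair, reversing the parameter
when we exchange $x$ and $y$.

\begin{lemma}\label{lem:path}
The set $P(x,y)$ contains $x$ and $y$, and satisfies conditions (1) and (2)
of Theorem~\ref{thm:guess}.
\end{lemma}

\begin{proof}
For $t\le-A/2$ we have $M_t=A\,2^{d_G(\cdot,g_x)}$, so $g(t)=g_x$ and
$w(t)=x$. Likewise $w(t)=y$ for large $t$.

Enlarging an interval increases its width, so $r(t)$ is $1$-Lipschitz. Hence
$M_t$ is pointwise continuous in $t$, and $M_{t'}$ is balanced at $g(t)$ for
$t'$ close to $t$. Since $M_{t'}(g(t'))=A$, Lemma~\ref{lem:growth}(2) puts
$g(t')$ near $g(t)$. So $w(t')$ is near $\bar\sigma_{t'}(g(t))$, which tends to
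$w(t)$ as $t'\to t$. As $\R$ is connected, (1) follows.

Suppose $d_X(x,y)\le R$. Then $d_G(g_x,g_y)\le R$, and the segment
$[x,\sigma_y(g_x)]\subset H_{g_x}$ has length bounded in terms of $R$. The
interval $J_t$ meets each of $(-\infty,0]$ and $[1,\infty)$ in length at most
$A$, because $M_t(g(t))=A$. So $M_t(g_x)$ is bounded in terms of $R$, and
hence so is $d_G(g(t),g_x)$. This bounds the distance from $w(t)$ to
$\bar\sigma_t(g_x)$, a point of that segment, and (2) follows.
\end{proof}

\begin{lemma}[Tight pairs lie near the path]\label{lem:near}
If $m_{\alpha\beta}$ is tight at $g$, and $\alpha(g),\beta(g)$ are within $D$ of
$\Lambda_{xy}(g)$, then $\bar\alpha(g)$ and $\bar\beta(g)$ are near $P(x,y)$.
\end{lemma}

\begin{proof}
Choose $\sigma_s,\sigma_{s'}$ within $D$ of $\alpha,\beta$ at $g$. By $(*)$,
their width $m$ is balanced at $g$, and $m(g)\le A+C_1$. Let $J$ be the
interval between $s$ and $s'$, and let $t$ be its midpoint. One of the
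concentric intervals $J$ and $J_t$ contains the other. If $J\subset J_t$, then
$m(g(t))\le A$. If $J_t\subset J$, then $M_t(g)\le A+C_1$. Either way,
Lemma~\ref{lem:growth}(2) puts $g$ near $g(t)$. So $w(t)$ is near
$\bar\sigma_t(g)$, which is near both $\bar\alpha(g)$ and $\bar\beta(g)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

It remains to check condition (3) of Theorem~\ref{thm:guess}. We may assume
that $x,y,z$ are distinct. Take $w(t)\in P(x,y)$, put $g=g(t)$, and let
$\alpha\le\beta$ be the sections at the ends of $J_t$. Then $m_{\alpha\beta}$
is tight at $g$, and $w(t)$ is within $A$ of both $\bar\alpha(g)$ and
$\bar\beta(g)$.

Let $\omega$ be the projection of $\sigma_z$ to $\Lambda_{xy}$. Let $L$ be the
ray from $\omega$ through $\sigma_z$ and up the whisker of $z$. In every fiber,
the part of $\Lambda_{xy}$ before $\omega$ is within $D$ of $\Lambda_{xz}$, the
part after $\omega$ is within $D$ of $\Lambda_{zy}$, and $L$ is within $D$ of
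both lines.

If $\alpha(g)$ and $\beta(g)$ lie on the same side of $\omega(g)$, then
Lemma~\ref{lem:near} finishes the proof. Otherwise replace $\alpha$ by
$\min\{\alpha,\omega\}$ and $\beta$ by $\max\{\beta,\omega\}$. This changes
nothing at $g$ and does not decrease the width elsewhere. So
$m_{\alpha\beta}$ is still tight at $g$, and now $\alpha\le\omega\le\beta$ in
every fiber.

Project the sections that sweep out $\Lambda_{xz}$ to $L$. This gives a
continuous family $(\kappa_s)_{s\ge0}$. It starts at $\kappa_0=\omega$, because
$L$ makes an angle of at least $\pi/2$ with $[\omega,\sigma_x]$, and it
eventually climbs the whisker of $z$. Lemma~\ref{lem:first} applies to both
$m_{\alpha\kappa_s}$ and $m_{\beta\kappa_s}$. Let $\kappa=\kappa_s$, where $s$ is
the earlier of their two first times. The remaining argument is symmetric
in $\alpha$ and $\beta$, so say this time belongs to $\alpha$. Then
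$m_{\alpha\kappa}$ is tight at some $g_1$, and $m_{\beta\kappa}(g_2)\le A$ for
some $g_2$.

In every fiber, $\omega$ is within $D$ of each of $[\alpha,\beta]$,
$[\alpha,\kappa]$ and $[\beta,\kappa]$. Consequently
\[
\begin{array}{ll}
m_{\alpha\omega}\le A+D&\text{at $g$ and $g_1$,}\\
m_{\beta\omega}\le A+D&\text{at $g$ and $g_2$,}\\
m_{\kappa\omega}\le A+D&\text{at $g_1$ and $g_2$.}
\end{array}
\]
Since $G$ is hyperbolic, some $h\in G$ is near all three sides of a geodesic
triangle with vertices $g,g_1,g_2$. By Lemma~\ref{lem:growth}(1) and
\eqref{eq:lip}, all three widths above are bounded at $h$. Hence so are
$m_{\alpha\beta}(h)$ and $m_{\alpha\kappa}(h)$. These two widths are balanced at
$g$ and at $g_1$ respectively, so Lemma~\ref{lem:growth}(2) puts $h$ near both
$g$ and $g_1$.

Therefore $w(t)$ is near $\bar\alpha(g_1)$. By Lemma~\ref{lem:near}, applied to
$\alpha$, $\kappa$ and $\Lambda_{xz}$ at $g_1$, that point is near $P(x,z)$. This
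proves condition (3), and Theorem~\ref{thm:guess} shows that $\Gamma$ is word
hyperbolic. \qed

\end{document}
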